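\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the exponential ergodicity of\\
branching processes with immigration and competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Li, Wang and Zhou proved that a continuous-state branching process with
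immigration and competition is exponentially ergodic in a weighted total
variation distance, whatever the criticality of its branching mechanism. We
give a short proof of their theorem under the same assumptions. It uses only
solutions of the original equation driven by the same noises. A bounded
submartingale shows that two such solutions approach each other with positive
probability, and a variance inequality turns this into an overlap of their
laws. No coupling of the jumps and no control function have to be constructed.
The argument also gives an explicit ergodicity rate.
\end{abstract}

\section{Introduction}

\textit{Continuous-state branching processes} (CB-processes) describe large
populations of small individuals that reproduce independently. They arose as
scaling limits of Galton--Watson processes in the work of Feller \cite{Fel51}
and Lamperti \cite{Lam67}. Kawazu and Watanabe \cite{KaW71} added an inflow of
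individuals and obtained the \textit{CB-processes with immigration}
(CBI-processes). The law of such a process is determined by a \textit{branching
mechanism} $\Psi$ and an \textit{immigration mechanism} $\Phi$, given for
$\lambda\ge0$ by
\begin{align*}
\Psi(\lambda)&= b\lambda+c\lambda^2
 +\int_0^\infty\big(\e^{-\lambda z}-1+\lambda z\I_{\{z\le1\}}\big)\mu(\dd z),\\
\Phi(\lambda)&=\beta\lambda+\int_0^\infty\big(1-\e^{-\lambda z}\big)\nu(\dd z).
\end{align*}
Here $b\in\R$ and $c,\beta\ge0$, and the measures $(1\wedge z^2)\mu(\dd z)$ and
$(1\wedge z)\nu(\dd z)$ on $(0,\infty)$ are finite. Li and Ma \cite{LiM15}
obtained exponential ergodicity in total variation for subcritical
CBI-processes under \textit{Grey's condition}:
\begin{equation}\label{grey}
\Psi(\lambda)>0 \text{ for all large }\lambda
\quad\text{and}\quad
\int^\infty\frac{\dd\lambda}{\Psi(\lambda)}<\infty .
\end{equation}

Competition between individuals was considered by Lambert \cite{Lam05} and, in
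more general forms, by Berestycki et al.\ \cite{BFF18} and Pardoux \cite{Par16}.
It destroys the branching property, but it can stabilize a supercritical
population. Li, Li, Wang and Zhou \cite{LLWZ25} proved an exponential
ergodicity theorem for this model which allows supercritical branching,
infinite first moments and the failure of \eqref{grey}. Their method was
extended to random environments and catastrophes by Chen et al.\ \cite{CFJW24}.
Other methods have recently been used for related models, under hypotheses that
do not cover the theorem of \cite{LLWZ25}. Chen, Li and Wang \cite{CLW26} work
with solutions driven by the same noises, assuming superlinear competition and
a condition that implies \eqref{grey}. Li, Zheng and Zhou \cite{LZZ26} pass
through the strong Feller property and irreducibility, for which they need a
diffusion part or stable-like small jumps. Chen and Ma \cite{ChM26} dispense
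with \eqref{grey} by means of a cluster decomposition, in the absence of
competition. The purpose of this note is to prove the full theorem of
\cite{LLWZ25} by a short and direct argument.

\subsection{Main result}

Fix a filtered probability space $(\Omega,\F,\F_t,\PP)$ with the usual
hypotheses. Let it carry three independent $(\F_t)$-noises: a Gaussian white
noise $W$ on $(0,\infty)^2$ with intensity $2c\,\dd s\dd u$, a Poisson random
measure $M$ on $(0,\infty)^3$ with intensity $\dd s\mu(\dd z)\dd u$, and a
subordinator $\eta$ with Laplace exponent $\Phi$. We write $\tilde M$ for the
compensated measure. Let the \textit{competition mechanism} $g$ be continuous
and nondecreasing on $\R_+$ with $g(0)=0$. For $x\ge0$ consider the equation
\begin{equation}\label{sde}
\begin{split}
X_t= x&+\int_0^t\!\int_0^{X_{s-}}W(\dd s,\dd u)
 +\int_0^t\!\int_{(0,1]}\int_0^{X_{s-}}z\tilde M(\dd s,\dd z,\dd u)\\
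&+\int_0^t\!\int_{(1,\infty)}\int_0^{X_{s-}}zM(\dd s,\dd z,\dd u)
 -\int_0^t[bX_s+g(X_s)]\dd s+\eta_t .
\end{split}
\end{equation}
A solution is a nonnegative adapted c\`adl\`ag process that satisfies
\eqref{sde} up to each of the times $\zeta_n=\inf\{t\ge0:X_t\ge n\}$ and equals
$\infty$ from $\zeta=\lim_n\zeta_n$ on. There is a pathwise unique solution
$X^x$, and it is an $(\F_t)$-strong Markov process. Existence and uniqueness
follow from Dawson and Li \cite[Theorem~2.5]{DaL12} after the jump sizes are
truncated at level $n$, which changes nothing before $\zeta_n$; see also Palau
and Pardo \cite{PaP18}. The solution is called the \textit{CBIC-process}, and
its transition semigroup is denoted by $(P_t)_{t\ge0}$. It is
\textit{conservative} if $\zeta=\infty$ almost surely for every $x$.

By It\^o's formula, the generator of the process is
\begin{align*}
Lf(x)={}& cxf''(x)+x\int_0^\infty\big[f(x+z)-f(x)-zf'(x)\I_{\{z\le1\}}\big]\mu(\dd z)\\
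&+[\beta-bx-g(x)]f'(x)+\int_0^\infty[f(x+z)-f(x)]\nu(\dd z).
\end{align*}
Its domain $\mathcal D(L)$ is taken to be the set of $f\in C^2(\R_+)$ for which
both integrals converge and are continuous in $x$. We write $m\wedge m'$ for
the largest measure dominated by both $m$ and $m'$, and $\delta_x*m$ for the
translate of $m$ by $x$. The assumptions of \cite{LLWZ25} are the following.

\begin{condition}\label{c1}
For some $\lambda_0>0$ we have $\Psi(\lambda_0)>0$ and $\Phi(\lambda_0)>0$.
\end{condition}

\begin{condition}\label{c2}
Either (i) Grey's condition \eqref{grey} holds, or (ii) there are
$c_0,\kappa_0>0$ such that
\[
\kappa(x):=[\mu\wedge(\delta_x*\mu)](0,\infty)+[\nu\wedge(\delta_x*\nu)](0,\infty)
\ge\kappa_0,\qquad |x|\le c_0 .
\]
\end{condition}

\begin{condition}\label{c3}
There are constants $C_0,C_1>0$ and a nonnegative $V\in\mathcal D(L)$ such that
$LV\le C_0-C_1V$ on $\R_+$ and $V(x)\to\infty$ as $x\to\infty$.
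\end{condition}

On the set $\mathcal P_V$ of probability measures on $\R_+$ that integrate $V$,
the \textit{$V$-weighted total variation distance} is
\[
W_V(\gamma,\pi)=\int_{\R_+}[1+V(x)]\,|\gamma-\pi|(\dd x).
\]
We put $d_V(x,y)=W_V(\delta_x,\delta_y)=[2+V(x)+V(y)]\I_{\{x\ne y\}}$.

\begin{theorem}[{\cite[Theorem~1.1]{LLWZ25}}]\label{main}
Under Conditions \ref{c1}, \ref{c2} and \ref{c3}, the CBIC-process is
conservative and there are $K,\lambda_*>0$ such that
\begin{equation}\label{contr}
W_V\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le K\e^{-\lambda_*t}d_V(x,y),
\qquad t,x,y\ge0 .
\end{equation}
Moreover, the process has a unique stationary distribution $\gamma$. It belongs
to $\mathcal P_V$, and
\begin{equation}\label{erg}
W_V(\gamma,\pi P_t)\le K\e^{-\lambda_*t}W_V(\gamma,\pi),
\qquad t\ge0,\ \pi\in\mathcal P_V .
\end{equation}
\end{theorem}

As in \cite{LLWZ25}, a value of $\lambda_*$ can be read off from the proof; see
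Remark~\ref{rate}.

\subsection{The approach of comparison and variance}

The proof in \cite{LLWZ25} builds a two-dimensional process in which the
Gaussian noise is reflected and the jumps are matched by the refined basic
coupling of Luo and Wang \cite{LuW19}. It then computes the generator of that
process and estimates, region by region, its action on a nonsymmetric control
function. None of these steps is needed here.

By Harris' argument, in the form given by Hairer and Mattingly \cite{HaM11}, it
is enough to show that $P_t(x,\cdot)$ and $P_t(y,\cdot)$ overlap uniformly for
$x,y$ in a bounded interval $[0,R]$. All the solutions started in this interval
lie between $X^0$ and $X^R$, so uniformity comes for free. With positive
probability the gap $X^R-X^0$ tends to zero. Under Grey's condition it does so
in finite time, which gives the overlap at once.

Otherwise the solutions need not meet, and we do not try to make them meet. If
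their laws at time $t$ were nearly singular, then for some set $A$ the
conditional probability of ending in $A$ would stay near one along $X^x$ and
near zero along $X^y$. Both of these martingales would have small variance. But
while the solutions are close together and away from zero, they can jump to the
same places, so one of the martingales makes jumps of order one at a positive
rate. Lemmas~\ref{var} and~\ref{overlap} make this precise. The degeneracy of
the noises at zero, which is the main difficulty in \cite{LLWZ25}, is handled
by the remark that immigration prevents $X^0$ from staying at zero forever.

Several ingredients are known. Proposition~\ref{lyap} is the usual Lyapunov
estimate; see Meyn and Tweedie \cite{MeT93} and \cite[Proposition~2.3]{LLWZ25}.
Lemma~\ref{comp} is a comparison property of the kind established in
\cite{DaL12}, and we prove it by a no-crossing argument like that of
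\cite[Lemma~3.2]{LLWZ25}. The submartingale in Proposition~\ref{gap} is
modelled on the exponential martingale of Grey \cite{Gre74}, and exponential
functions of the gap also enter the control functions of \cite{LLWZ25}. The use
of the extinction of the gap under \eqref{grey} goes back to Li and Ma
\cite{LiM15}. Lemma~\ref{var} is a one-sided form of the classical formula for
the variance in terms of the carr\'e du champ; see Bakry et al.\
\cite[Section~4.7]{BGL14}. What we have not seen elsewhere is its use in place
of a coupling of the jumps. All these statements are proved below. We rely only
on the construction of the process recalled above and on textbook stochastic
calculus, for which see Ikeda and Watanabe \cite{IkW89}.

Section~2 compares solutions with different initial values. Section~3
establishes the overlap of their laws, and Section~4 deduces
Theorem~\ref{main}. Conditions \ref{c1}--\ref{c3} are in force from now on.

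\section{Comparison of CBIC-processes}

In this section we show that the solutions of \eqref{sde} do not explode, are
ordered, and approach each other with positive probability. Let $C=C_0/C_1$.

\begin{proposition}\label{lyap}
The CBIC-process is conservative, and $P_tV\le\e^{-C_1t}V+C$ for $t\ge0$.
\end{proposition}

\begin{proof}
By It\^o's formula and Condition~\ref{c3}, the process
$\e^{C_1t}[V(X^x_t)-C]$ stopped at $\zeta_n$ is a local supermartingale. It is
bounded below on bounded time intervals, so it is a supermartingale. Hence
\[
\E\big[\e^{C_1(t\wedge\zeta_n)}V(X^x_{t\wedge\zeta_n})\big]\le V(x)+C\e^{C_1t}.
\]
The left side is at least $\PP(\zeta_n\le t)\inf_{z\ge n}V(z)$, so
$\PP(\zeta\le t)=0$. Fatou's lemma now gives the bound on $P_tV$.
\end{proof}

\begin{lemma}\label{comp}
If $x>y\ge0$, then almost surely $X^x_t\ge X^y_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\tau=\inf\{t\ge0:X^x_t\le X^y_t\}$. On $\{\tau<\infty\}$ we have
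$X^x_{\tau-}\ge X^y_{\tau-}$. The jump prescribed by \eqref{sde} is a
nondecreasing function of the position before the jump, so
$X^x_\tau\ge X^y_\tau$. By right continuity, equality holds. Therefore the
process that follows $X^y$ before $\tau$ and $X^x$ from $\tau$ on is a solution
started at $y$. By pathwise uniqueness it equals $X^y$, that is, $X^x=X^y$ on
$[\tau,\infty)$.
\end{proof}

Since $\Psi$ is convex and $\Psi(0)=0<\Psi(\lambda_0)$, it is strictly positive
on $[\lambda_0,\infty)$. Define $t_*\in(0,\infty]$ and a function $w$ by
\begin{equation}\label{w}
t_*=\int_{\lambda_0}^\infty\frac{\dd\lambda}{\Psi(\lambda)},
\qquad
\int_{\lambda_0}^{w(t)}\frac{\dd\lambda}{\Psi(\lambda)}=t,\quad 0\le t<t_* .
\end{equation}
Then $w(0)=\lambda_0$, $w'=\Psi(w)$ and $w(t)\uparrow\infty$ as
$t\uparrow t_*$. Grey's condition means exactly that $t_*<\infty$.

\begin{proposition}\label{gap}
Let $R>0$ and $D_t=X^R_t-X^0_t$. Then the event
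$\Omega_R=\{\lim_{t\uparrow t_*}D_t=0\}$ has probability at least
$\e^{-\lambda_0R}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{comp}, both $D_t$ and $G_t:=g(X^R_t)-g(X^0_t)$ are nonnegative.
In the equation for $D$ the immigration cancels, and the other noises are
integrated over $u\in(X^0_{s-},X^R_{s-}]$, an interval of length $D_{s-}$. So
for $Z_t=\e^{-w(t)D_t}$, $0\le t<t_*$, It\^o's formula gives
\[
\dd Z_t=Z_t\big\{[\Psi(w(t))-w'(t)]D_t+w(t)G_t\big\}\dd t
+\dd(\text{local martingale}).
\]
The term in square brackets vanishes. Thus $Z$ is a local submartingale with
values in $[0,1]$, hence a submartingale. It has an almost sure limit $Z_*$ as
$t\uparrow t_*$, and
\[
\PP(Z_*>0)\ge\E Z_*\ge Z_0=\e^{-\lambda_0R}.
\]
On $\{Z_*>0\}$ the product $w(t)D_t$ has a finite limit, which forces
$D_t\to0$.
\end{proof}

\section{Overlap of the transition probabilities}

In this section we bound the total variation distance between transition
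probabilities with bounded initial values. From the state $x$, the process
makes jumps of size $z$ at rate $(x\mu+\nu)(\dd z)$. For a bounded Borel
function $f$ on $\R_+$ we therefore set
\[
\Gamma f(x)=\int_0^\infty[f(x+z)-f(x)]^2\,(x\mu+\nu)(\dd z)\in[0,\infty].
\]

\begin{lemma}\label{var}
Let $t>0$, let $A\subset\R_+$ be a Borel set, and put $f_s=P_{t-s}(\cdot,A)$
for $0\le s\le t$. Then
\[
\E\int_0^t\Gamma f_s(X^x_s)\,\dd s\le P_t(x,A)[1-P_t(x,A)],\qquad x\ge0 .
\]
\end{lemma}

\begin{proof}
Write $X=X^x$, and let $U$ be a c\`adl\`ag version of the martingale
$\PP(X_t\in A\,|\,\F_s)$, $0\le s\le t$. By the strong Markov property,
$U_\tau=f_\tau(X_\tau)$ almost surely for every stopping time $\tau\le t$. The
jump times of $X$ are exhausted by countably many stopping times, so almost
surely this identity holds at all of them. Consequently,
\begin{align*}
P_t(x,A)[1-P_t(x,A)]=\E\big[(U_t-U_0)^2\big]
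&\ge\E\sum_{0<s\le t}(U_s-U_{s-})^2\\
&\ge\E\sum_{0<s\le t,\ \Delta X_s>0}[f_s(X_{s-}+\Delta X_s)-U_{s-}]^2\\
&=\E\int_0^t\dd s\int_0^\infty[f_s(X_{s-}+z)-U_{s-}]^2(X_{s-}\mu+\nu)(\dd z).
\end{align*}
The last step is the compensation formula, applied to a nonnegative predictable
integrand. It remains to note that $X_{s-}=X_s$ and $U_{s-}=U_s=f_s(X_s)$
outside a $\dd s\otimes\PP$-null set.
\end{proof}

\begin{lemma}\label{overlap}
Suppose that Condition~\ref{c2}(ii) holds. If $f$ is a bounded Borel function
and $x,y\ge0$ satisfy $|x-y|\le c_0$, then
\[
\kappa_0(1\wedge x\wedge y)[f(x)-f(y)]^2\le2\Gamma f(x)+2\Gamma f(y).
\]
\end{lemma}

\begin{proof}
The measure
\[
m=(1\wedge x\wedge y)\big[(\delta_x*\mu)\wedge(\delta_y*\mu)
 +(\delta_x*\nu)\wedge(\delta_y*\nu)\big]
\]
has total mass $(1\wedge x\wedge y)\kappa(x-y)$. It is dominated by both
$\delta_x*(x\mu+\nu)$ and $\delta_y*(y\mu+\nu)$. Now integrate the inequality
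$[f(x)-f(y)]^2\le2[f(v)-f(x)]^2+2[f(v)-f(y)]^2$ with respect to $m(\dd v)$.
\end{proof}

\begin{proposition}\label{dob}
For every $R>0$ there are $t>0$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eqdob}
P_t(x,A)-P_t(y,A)\le1-\varepsilon
\end{equation}
for all $x,y\in[0,R]$ and all Borel sets $A\subset\R_+$.
\end{proposition}

\begin{proof}
By Lemma~\ref{comp}, both $X^x$ and $X^y$ lie between $X^0$ and $X^R$.

(1) Suppose that $t_*<\infty$. Almost surely there is no jump at the fixed time
$t_*$. So on $\Omega_R$ we have $D_{t_*}=0$, and hence $X^x_{t_*}=X^y_{t_*}$.
By Proposition~\ref{gap}, \eqref{eqdob} holds with $t=t_*$ and
$\varepsilon=\e^{-\lambda_0R}$.

(2) Suppose that $t_*=\infty$. Then Condition~\ref{c2}(ii) holds. Consider the
process
\[
k_s=(1\wedge X^0_s)\I_{\{D_s\le c_0\}}\in[0,1],
\]
which does not depend on $x$, $y$ or $A$. On the event that $X^0$ vanishes on
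$[n,\infty)$, equation \eqref{sde} shows that $\eta$ is constant there. This
event is null, because $\Phi(\lambda_0)>0$ implies $\eta_s\to\infty$ almost
surely. By right continuity, it follows that almost surely
$\int_n^\infty(1\wedge X^0_s)\dd s>0$ for every integer $n$. On $\Omega_R$ we
have $D_s\le c_0$ for all large $s$, and so $\int_0^\infty k_s\dd s>0$. Since
$\PP(\Omega_R)>0$, we can fix $t>0$ such that
\begin{equation}\label{occ}
J:=\E\int_0^tk_s\,\dd s>0 .
\end{equation}

Now take $x$, $y$ and $A$ as in the statement, and $f_s$ as in Lemma~\ref{var}.
Put
\[
\theta=[1-P_t(x,A)]+P_t(y,A),\qquad H_s=f_s(X^x_s)-f_s(X^y_s).
\]
Then $H_s\le1$, and $\E(1-H_s)=\theta$ by the Markov property. The elementary
inequality $1\le H_s^2+2(1-H_s)$ and Lemma~\ref{overlap} give
\[
k_s\le k_sH_s^2+2(1-H_s)
\le\frac2{\kappa_0}\big[\Gamma f_s(X^x_s)+\Gamma f_s(X^y_s)\big]+2(1-H_s).
\]
Integrate over $[0,t]$ and take expectations. By Lemma~\ref{var}, the two terms
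in square brackets contribute at most $1-P_t(x,A)$ and $P_t(y,A)$,
respectively. Therefore $J\le(2/\kappa_0+2t)\theta$. This is \eqref{eqdob} with
$\varepsilon=J/(2/\kappa_0+2t)$.
\end{proof}

\section{The exponential ergodicity}

In this section we combine Propositions~\ref{lyap} and~\ref{dob} by the
argument of Hairer and Mattingly \cite{HaM11}, which we include for
completeness.

\begin{proof}[Proof of Theorem~\ref{main}]
The process is conservative by Proposition~\ref{lyap}. Choose $R>0$ such that
$V\ge16C$ on $(R,\infty)$, and apply Proposition~\ref{dob}. A Markov kernel
does not increase total variation distances, so \eqref{eqdob} remains true at
all later times. Fix such a time $T$ with $\e^{-C_1T}\le1/2$. Let
$a=2C/\varepsilon$ and $\rho=1-\varepsilon/4\ge3/4$, and for a signed measure
$m$ put $\|m\|=\int(a+V)\,\dd|m|$.

Let $x,y\ge0$ and $S=V(x)+V(y)$. By Proposition~\ref{lyap},
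\[
\|P_T(x,\cdot)-P_T(y,\cdot)\|\le a\,|P_T(x,\cdot)-P_T(y,\cdot)|(\R_+)+S/2+2C .
\]
If $x,y\le R$, the first term on the right is at most
$2a(1-\varepsilon)=2a-4C$. Otherwise $S\ge16C$, and this term is at most
$2a\le2a-4C+S/4$. In both cases,
\begin{equation}\label{step}
\|P_T(x,\cdot)-P_T(y,\cdot)\|\le2a-2C+3S/4\le\rho\,[2a+V(x)+V(y)].
\end{equation}
For distinct $\gamma,\pi\in\mathcal P_V$, let $m_+$ and $m_-$ be the positive
and negative parts of $\gamma-\pi$. They have the same mass $r>0$, and
\[
\gamma P_T-\pi P_T=\frac1r\iint[P_T(x,\cdot)-P_T(y,\cdot)]\,m_+(\dd x)m_-(\dd y).
\]
Hence \eqref{step} yields $\|\gamma P_T-\pi P_T\|\le\rho\|\gamma-\pi\|$. For
every $s\ge0$, Proposition~\ref{lyap} also gives $P_s(a+V)\le\frac32(a+V)$, so
that $\|mP_s\|\le\frac32\|m\|$. It follows that
\[
\|\gamma P_t-\pi P_t\|\le\tfrac32\rho^{\lfloor t/T\rfloor}\|\gamma-\pi\|
\le2\e^{-\varepsilon t/(4T)}\|\gamma-\pi\|,\qquad t\ge0 .
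\]
Comparing the weights $a+V$ and $1+V$, we obtain
\begin{equation}\label{final}
W_V(\gamma P_t,\pi P_t)\le K\e^{-\lambda_*t}W_V(\gamma,\pi),
\qquad K=2(a\vee a^{-1}),\quad\lambda_*=\frac{\varepsilon}{4T}.
\end{equation}
For Dirac measures this is \eqref{contr}.

The space $\mathcal P_V$ is complete for the distance induced by $\|\cdot\|$,
so the contraction $P_T$ has a unique fixed point $\gamma$ in it. Each
$\gamma P_s$ is also such a fixed point, and thus $\gamma$ is stationary. Then
\eqref{erg} follows from \eqref{final}. In particular, $P_t(x,A)\to\gamma(A)$
for every $x\ge0$ and every Borel set $A$. By dominated convergence, any
stationary distribution equals $\gamma$.
\end{proof}

\begin{remark}\label{rate}
The rate in \eqref{final} can be made explicit. With $t$ and $\varepsilon$ from
Proposition~\ref{dob}, we may take $T=t\vee(C_1^{-1}\log2)$. Under Grey's
condition, $t=t_*$ and $\varepsilon=\e^{-\lambda_0R}$. When $t_*=\infty$, we
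only need a value of $t$ and a lower bound for $J$ in \eqref{occ}. They are
found as follows.
\begin{enumerate}
\item[(1)] Let $p=\e^{-\lambda_0R}/2$, choose $t_1$ with
$\e^{-c_0w(t_1)}\le p$, and set $\sigma=\inf\{s\ge t_1:D_s>c_0\}$. Optional
stopping of the submartingale $Z$ gives
$2p\le\E Z_{t\wedge\sigma}\le\PP(\sigma>t)+p$. So $\PP(\sigma>t)\ge p$ for
every $t$.
\item[(2)] Let $\phi(x)=[(1-x)\vee0]^3$. The function $L\phi$ is continuous and
vanishes on $[1,\infty)$, and $q:=-L\phi(0)/2$ is positive because
$\Phi(\lambda_0)>0$. Choose $B>0$ such that $L\phi(x)\le-q+B(1\wedge x)$ for
all $x\ge0$.
\item[(3)] Take $t=t_1+2/(pq)$. By Dynkin's formula,
\[
-1\le\E\int_{t_1}^{t\wedge\sigma}L\phi(X^0_s)\,\dd s\le-pq(t-t_1)+BJ=-2+BJ .
\]
Thus $J\ge1/B$, and \eqref{eqdob} holds with
$\varepsilon=[2B(t+1/\kappa_0)]^{-1}$.
\end{enumerate}
\end{remark}

\begin{example}
Let $\Psi(\lambda)=\lambda^2$, $\Phi(\lambda)=\lambda$ and $g(x)=x^2$. For
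$V(x)=x$ we have $LV(x)=1-x^2\le2-V(x)$, so we can take $C=2$ and $R=32$. The
choice $\lambda_0=1/32$ gives $T=t_*=32$ and $\varepsilon=\e^{-1}$. Hence
$\lambda_*=1/(128\e)$. The rate given for this process in
\cite[Example~5.1]{LLWZ25} is $2\e^{-96}/25$. Neither value is claimed to be
optimal.
\end{example}

\end{document}
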